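\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\title[Kadison's problem and three projections]
{Kadison's Problem and Three Projections: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

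\begin{document}
\begin{abstract}
Yang, Hou and Fang recently settled Kadison's fifteenth problem by
showing that three projections can generate an infinite-dimensional
unital $*$-algebra over which every square matrix is algebraic. We give
a short, self-contained proof of their theorem. It iterates two explicit
amplifications of tuples of projections, and it rests on one resolvent
identity and a dimension count in an exterior algebra. The
$R^*$-algebra we obtain is also simple, and it is strongly dense in the
hyperfinite type $\mathrm{II}_1$ factor.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

Kadison's list of problems on operator algebras dates from the Baton
Rouge conference of 1967 and is discussed in Ge's survey \cite{Ge}. Its
fifteenth item is an operator version of Kurosh's problem on algebraic
algebras.

\begin{problem}[Kadison; see {\cite[Question~15]{Ge}}]\label{prob}
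Let $A$ be the $*$-algebra generated, with no closure taken, by finitely
many bounded operators on a Hilbert space. Suppose that the spectrum of
each selfadjoint element of $A$ is finite. Does it follow that
$\dim A<\infty$?
\end{problem}

The spectral hypothesis has several other forms, which were found by
Sz\H{u}cs and Tak\'acs \cite{ST} and by Mori \cite{Mor}. The following
name is Mori's.

\begin{definition}[{\cite[Theorem~2.1]{Mor}}]\label{def:R}
For a $*$-subalgebra $A\subseteq B(H)$ the three properties below are
equivalent, and $A$ is an \emph{$R^*$-algebra} when they hold.
\begin{enumerate}
\item Each element of $A$ is algebraic, that is, it is annihilated by a
nonzero complex polynomial.
\item The spectrum of each selfadjoint element of $A$ is finite.
\item $A$ is regular in the sense of von Neumann.
\end{enumerate}
\end{definition}

Golod's counterexamples to Kurosh's problem \cite{Gol} do not settle
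Problem~\ref{prob}, because a $*$-algebra of operators has no nonzero
nil ideal. Neither does the division ring announced in \cite{OAI}, whose
center is countable. An and Gao showed that two projections in an
$R^*$-algebra always generate a finite-dimensional algebra; see
\cite[Theorem~2.4]{YHF} for a proof and the reference. Yang, Hou and Fang
\cite[Theorem~4.18]{YHF} then answered Problem~\ref{prob} in the
negative. They found three projections generating an infinite-dimensional
unital $*$-algebra $\cB$ such that every $M_q(\cB)$ is an $R^*$-algebra.
Theirs is the only earlier proof that we know. We prove the same
statement in Theorem~\ref{thm:main}, using none of their lemmas.

We owe the overall strategy to \cite{YHF}. A matrix polynomial is
linearized, and Schur complements carry it through a tower of
amplifications built from Clifford generators. The size $k$ of its
coefficients grows geometrically along the tower, while the number of
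Clifford generators grows faster. Since $k\times k$ coefficients involve
at most $k^2$ Clifford directions, a cross compression eventually
vanishes and the process stops.

Three changes make the proof short. First, we attach the projections of
the next stage directly to the bottom and top vectors of an exterior
algebra. The vanishing compression then separates the inner generators
from one another, and this is all that is needed. The Cayley transforms
of \cite{YHF}, and the new linearization they require at each stage,
disappear. Second, a single amplification turns any number of projections
into three without changing $k$. It replaces both the triangular bouquets
and the final passage to three projections in \cite{YHF}. Third, we work
with power series in a variable $t$ and invert only matrices that equal
$1$ modulo $t$. There are therefore no exceptional parameter values or
determinants to control. Algebraicity is obtained for all elements at
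once, with no detour through selfadjoint elements and regularity.

The remaining ingredients are classical. The linearization is a form of
Higman's trick \cite{Hig}, and the resolvent identity is Woodbury's
\cite{Woo}. Our Clifford matrices are the Jordan--Wigner ones \cite{JW}.
Labelling blocks by the angles between two projections, in the normal
form of \cite{Hal}, is a familiar way to reduce to three projections;
compare \cite{Dav} and \cite[Example~4.17]{YHF}. The recursive definition
of our third generator recalls the generators of Grigorchuk's group
\cite{Gri}, and Schur complements are a standard tool for such recursions
\cite{GN}.

Section~\ref{sec:lin} reduces algebraicity to the rationality of certain
resolvents. Section~\ref{sec:counter} introduces the two amplifications,
iterates them, and proves the theorem. It ends with
Corollary~\ref{cor:simple}, which recovers the embedding into every type
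$\mathrm{II}_1$ factor from \cite[Corollary~4.19]{YHF} and shows that the
present example is simple. The example in \cite{YHF} is not simple, since
it has finite-dimensional quotients.

All algebras are complex. As in \cite{Mor}, $\cA(\cdots)$ and
$\cA^*(\cdots)$ denote the algebra and the $*$-algebra generated by the
listed elements, with no identity adjoined. They coincide when those
elements are selfadjoint. For a unital algebra $\cN$ we identify
$M_n(\cN)$ with $M_n(\C)\otimes\cN$, and we regard complex matrices as
matrices over $\cN$.

\section{Rational resolvents and linearization}\label{sec:lin}

Let $\cO\subseteq\C[[t]]$ be the ring of rational functions of $t$ that
have no pole at $0$. An element of $\cO$ is a unit if its value at $0$ is
nonzero. For a unital algebra $\cN$, the finite sums $\sum_i f_i(t)z_i$
with $f_i\in\cO$ and $z_i\in\cN$ form a subring
$\cN_\cO\cong\cN\otimes\cO$ of $\cN[[t]]$. We call its elements, and
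matrices over it, \emph{rational}. The coefficients of a rational series
span a finite-dimensional space.

If a square matrix $L$ over $\cN[[t]]$ is divisible by $t$, then $1-L$
has the inverse $\sum_{n\geq0}L^n$. Thus the inverses below always exist,
and the only question is whether they are rational.

\begin{lemma}\label{lem:finite}
If $\cD$ is a finite-dimensional unital algebra and $L\in tM_k(\cD_\cO)$,
then $(1-L)^{-1}\in M_k(\cD_\cO)$.
\end{lemma}

\begin{proof}
The $\cO$-module $M_k(\cD_\cO)$ is free of finite rank. Left
multiplication by $1-L$ on this module has determinant $1$ modulo $t$.
The determinant is therefore a unit, so the map is onto and $1$ lies in
its range.
\end{proof}

\begin{lemma}\label{lem:woodbury}
Let $L=L_0+UNU^*$, where $L_0\in tM_n(\cN_\cO)$, $N\in tM_s(\cN_\cO)$,
and $U$ is a complex $n\times s$ matrix. Put $X=(1-L_0)^{-1}$ and
$G=U^*XU$. If $X$ and $(1-GN)^{-1}$ are rational, then so is
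$(1-L)^{-1}$.
\end{lemma}

\begin{proof}
Expanding in powers of $N$ gives
\[
 (1-L)^{-1}=\sum_{i\geq0}X(UNU^*X)^i=X+XUN(1-GN)^{-1}U^*X.\qedhere
\]
\end{proof}

\begin{definition}
Let $x=(x_1,\ldots,x_r)$ be a tuple in $\cN$. A \emph{$k$-pencil} in $x$
is a matrix
\[
 L=C_0\otimes1+\sum_{i=1}^rC_i\otimes x_i,
 \qquad C_0,\ldots,C_r\in tM_k(\cO).
\]
The tuple $x$ is \emph{$k$-tame} if $(1-L)^{-1}$ is rational for every
$k$-pencil $L$ in $x$.
\end{definition}

\begin{lemma}\label{lem:linear}
If $x$ is $k$-tame for every $k\geq1$, then every square matrix over
$\cA(1,x_1,\ldots,x_r)$ is algebraic.
\end{lemma}

\begin{proof}
Call a rectangular matrix \emph{affine} if its entries lie in the span of
$1,x_1,\ldots,x_r$. If $\ell$ is affine and square, then $t\ell$ is a
pencil, so $\sum_n t^n\ell^n$ is rational. The powers of $\ell$ then span
a finite-dimensional space, and $\ell$ is algebraic.

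A rectangular matrix $z$ whose entries are polynomials in $x$ of degree
at most $d$, where $d\geq2$, factors as
\[
 z=z_0+\sum_{i=1}^rx_iz_i
  =\begin{pmatrix}I&x_1I&\cdots&x_rI\end{pmatrix}
   \begin{pmatrix}z_0\\ \vdots\\ z_r\end{pmatrix},
\]
where each $z_i$ has entries of degree at most $d-1$. By induction,
$z=\ell_1\cdots\ell_d$ with all $\ell_i$ affine. Suppose that $z$ is
square. Let $\ell$ be the square block matrix with
$\ell_1,\ldots,\ell_d$ in the positions $(1,2),\ldots,(d-1,d),(d,1)$ and
zeros elsewhere. Then $\ell$ is affine, so $\ell^d$ is algebraic. Since
$\ell^d$ is block diagonal with first block $z$, the matrix $z$ is
algebraic too.
\end{proof}

\section{A counterexample generated by three projections}
\label{sec:counter}

In the first two subsections, $\cN$ is any unital $*$-algebra.

\subsection{Clifford matrices and cross compressions}

Fix $g\geq1$. Let $\Lambda$ be the exterior algebra of $\C^g$, with its
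standard orthonormal basis $(e_I)_{I\subseteq\{1,\ldots,g\}}$, and put
\[
 u=e_\varnothing=1,\qquad w=e_1\wedge\cdots\wedge e_g.
\]
Let $\varepsilon_i$ be the operator $\xi\mapsto e_i\wedge\xi$. Its adjoint
is the contraction
\begin{equation}\label{eq:contraction}
 \varepsilon_i^*(v_1\wedge\cdots\wedge v_s)
 =\sum_{l=1}^s(-1)^{l-1}(v_l)_i\;
  v_1\wedge\cdots\wedge\widehat{v_l}\wedge\cdots\wedge v_s,
\end{equation}
where $(v_l)_i$ is the $i$th coordinate of $v_l$. The operator
$\gamma_i=\varepsilon_i+\varepsilon_i^*$ is selfadjoint and sends $e_I$
to $\pm e_{I\triangle\{i\}}$. Hence it is a selfadjoint unitary.

\begin{lemma}\label{lem:cross}
If $k^2<g$ and $L_0$ is a $k$-pencil in $(\gamma_1,\ldots,\gamma_g)$, then
\[
 (I_k\otimes w)^*(1-L_0)^{-1}(I_k\otimes u)=0.
\]
\end{lemma}

\begin{proof}
Extend scalars to the field $F=\C(t)$, so that $\Lambda$ becomes the
exterior algebra of $F^g$. By Lemma~\ref{lem:finite}, $1-L_0$ is an
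invertible $F$-linear operator on $F^k\otimes\Lambda$. Each of its $k^2$
block entries is a scalar plus an operator
\[
 \sum_iv_i\gamma_i=(v\wedge\,\cdot\,)+\sum_iv_i\varepsilon_i^*,
 \qquad v=(v_1,\ldots,v_g)\in F^g.
\]
Let $W\subseteq F^g$ be the span of these $k^2$ vectors $v$. The
subalgebra $\bigwedge W$ is invariant under $v\wedge\,\cdot\,$ for
$v\in W$, and by \eqref{eq:contraction} it is invariant under every
$\varepsilon_i^*$. So the finite-dimensional space $(\bigwedge W)^k$ is
invariant under $1-L_0$, and hence under its inverse. Now
$u\in\bigwedge W$, and no element of $\bigwedge W$ has a nonzero
$w$-coordinate because $\dim W<g$. The assertion follows.
\end{proof}

For a triple $x=(x_1,x_2,x_3)$ of projections in $\cN$, let $\Psi_g(x)$ be
the tuple of the following $g+3$ projections in
$\End(\Lambda)\otimes\cN=M_{2^g}(\cN)$:
\begin{equation}\label{eq:Psi}
\begin{gathered}
 y_i=\tfrac12(1+\gamma_i)\otimes1\qquad(1\leq i\leq g),\\
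 y_{g+1}=uu^*\otimes x_1,\qquad y_{g+2}=uu^*\otimes x_2,\qquad
 y_{g+3}=ww^*\otimes x_3.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:Psi}
Let $y=\Psi_g(x)$ and $k\geq1$.
\begin{enumerate}
\item If $1\in\cA(x)$, then $\cA(1,y)=M_{2^g}(\cA(x))$.
\item If $x$ is $2k$-tame, then $y$ is $k$-tame.
\item If $k^2<g$ and $\cA(1,x_1,x_2)$ is finite-dimensional, then $y$ is
$k$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $\cA(1,y)$ contains every $\gamma_i\otimes1$, and each
$e_I$ is, up to sign, the image of $u$ under a product of the
$\gamma_i$. Conjugating $y_{g+3}$ by such a product gives
$uu^*\otimes x_3$. Thus $\cA(1,y)$ contains $uu^*\otimes z$ for every
$z\in\cA(x)$. Multiplying on both sides by products of the $\gamma_i$
gives every $e_Ie_J^*\otimes z$. The opposite inclusion is clear.

(2) Let $L=C_0\otimes1+\sum_iC_i\otimes y_i$ be a $k$-pencil in $y$. Then
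$L=L_0+UNU^*$, where $L_0$ is a $k$-pencil in
$(\gamma_1,\ldots,\gamma_g)$ and
\[
 U=\begin{pmatrix}I_k\otimes u&I_k\otimes w\end{pmatrix},\qquad
 N=\begin{pmatrix}
 C_{g+1}\otimes x_1+C_{g+2}\otimes x_2&0\\
 0&C_{g+3}\otimes x_3
 \end{pmatrix}.
\]
By Lemma~\ref{lem:finite}, $X=(1-L_0)^{-1}$ has entries in $\cO$. So
$G=U^*XU$ lies in $M_{2k}(\cO)$, and $GN$ is a $2k$-pencil in $x$. Hence
$(1-GN)^{-1}$ is rational, and Lemma~\ref{lem:woodbury} applies.

(3) Keep this notation. By Lemma~\ref{lem:cross}, the lower left
$k\times k$ block of $G$ is zero, so $1-GN$ is block upper triangular.
Its first diagonal block involves only $x_1$ and $x_2$, and its second
involves only $x_3$. The algebras $\cA(1,x_1,x_2)$ and $\C1+\C x_3$ are
finite-dimensional, so both diagonal blocks have rational inverses by
Lemma~\ref{lem:finite}. Therefore $1-GN$ has a rational inverse, and
Lemma~\ref{lem:woodbury} applies again.
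\end{proof}

\subsection{Matrix amplifications with three generators}

Let $y=(y_1,\ldots,y_m)$ be a tuple of projections in $\cN$. Put
\[
 \lambda=\frac{\diag(1,2,\ldots,m)}{m+1},\qquad
 \mu=(\lambda-\lambda^2)^{1/2},\qquad
 \eta=\frac{(1,\ldots,1)^T}{\sqrt m},\qquad
 Y=\diag(y_1,\ldots,y_m).
\]
Let $\Phi(y)=(a,b,c)$ be the triple of projections in $M_{2m}(\cN)$ given
by
\begin{equation}\label{eq:Phi}
 a=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
 b=\begin{pmatrix}\lambda&\mu\\ \mu&1-\lambda\end{pmatrix},\qquad
 c=\begin{pmatrix}\eta\eta^*&0\\0&Y\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:Phi}
Let $(a,b,c)=\Phi(y)$ and $k\geq1$.
\begin{enumerate}
\item $\cA(a,b,c)=M_{2m}(\cA(1,y))$. In particular, $1\in\cA(a,b,c)$.
\item If $y$ is $k$-tame, then $(a,b,c)$ is $k$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $*$-algebra $\cA(a,b,c)$ contains $aba=\lambda\oplus0$. The
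diagonal entries of $\lambda$ are distinct and nonzero, so interpolation
gives the matrix units $E_{ii}$ for $i\leq m$. Next,
$mE_{ii}cE_{jj}=E_{ij}$ for $i,j\leq m$. The algebra also contains
$ab-aba=\left(\begin{smallmatrix}0&\mu\\0&0\end{smallmatrix}\right)$ and
its adjoint, and $\mu$ is invertible. Hence it contains all of
$M_{2m}(\C)$. Multiplying $c$ on both sides by matrix units now places
any $y_i$ in any position, and the equality follows.

(2) Let $L=C_0\otimes1+C_1\otimes a+C_2\otimes b+C_3\otimes c$ be a
$k$-pencil. Then $L=L_0+UC_3U^*$, where
$U=I_k\otimes\left(\begin{smallmatrix}\eta\\0\end{smallmatrix}\right)$
and $L_0$ is a $k$-pencil in $(a,b,0\oplus Y)$. All the blocks of $a$,
$b$ and $0\oplus Y$ are diagonal. After pairing the coordinates $i$ and
$m+i$, the matrix $L_0$ is therefore a direct sum of $m$ matrices, the
$i$th of which has entries in $t\cO+t\cO y_i$. Apply
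Lemma~\ref{lem:finite} to the $i$th summand with $\cD=\C1+\C y_i$. It
shows that $X=(1-L_0)^{-1}$ is a direct sum of matrices with entries in
$\cO+\cO y_i$.

Thus $X$ is rational, and the $k\times k$ matrix $G=U^*XU$ has entries in
$\cO+\sum_i\cO y_i$. It follows that $GC_3$ is a $k$-pencil in $y$. So
$(1-GC_3)^{-1}$ is rational, and Lemma~\ref{lem:woodbury} applies with
$N=C_3$.
\end{proof}

\subsection{Iterated amplifications and algebraicity}

For $j\geq1$, set
\[
 g_j=5^j,\qquad n_j=2(g_j+3)2^{g_j},\qquad \Theta_j=\Phi\circ\Psi_{g_j}.
\]
The map $\Theta_j$ takes triples of projections in $\cN$ to triples of
projections in $M_{n_j}(\C)\otimes\cN$. By \eqref{eq:Psi} and
\eqref{eq:Phi}, it has the form
\begin{equation}\label{eq:Theta}
 \Theta_j(x_1,x_2,x_3)
 =\bigl(a_j,\ b_j,\ d_j(x_1,x_2)+f_j\otimes x_3\bigr).
\end{equation}
Here $a_j,b_j,f_j\in M_{n_j}(\C)$ are projections that do not depend on
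$x$. The rank-one projection $f_j$ consists of $ww^*$ in the last
diagonal block, and $d_j(x_1,x_2)$ is a projection orthogonal to
$f_j\otimes1$.

\begin{example}\label{ex}
Let $\cM_j$ be the von Neumann tensor product of the algebras
$M_{n_i}(\C)$, $i\geq j$, with respect to their normalized traces. Then
$\cM_j=M_{n_j}(\C)\otimes\cM_{j+1}$, and we regard $a_j,b_j$ as elements
of $\cM_j$. Put
\[
 d_j=d_j(a_{j+1},b_{j+1})\in M_{n_j}(\C)\otimes M_{n_{j+1}}(\C)
 \subseteq\cM_j
\]
and
\begin{equation}\label{eq:c}
 c_j=d_j+f_j\otimes d_{j+1}+f_j\otimes f_{j+1}\otimes d_{j+2}+\cdots.
\end{equation}
The term ending in $d_i$ is a projection orthogonal to
$f_j\otimes\cdots\otimes f_i\otimes1$, and the latter dominates every
later term. The terms are thus mutually orthogonal, so the series
converges strongly to a projection $c_j\in\cM_j$. Since
$c_j=d_j+f_j\otimes c_{j+1}$, the triples $T_j=(a_j,b_j,c_j)$ satisfy
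\begin{equation}\label{eq:rec}
 T_j=\Theta_j(T_{j+1})\qquad(j\geq1).
\end{equation}
\end{example}

\begin{proposition}\label{prop:tame}
The triple $T_1$ is $k$-tame for every $k\geq1$.
\end{proposition}

\begin{proof}
Put $k_i=2^{i-1}k$, and choose $j$ so large that
$k_j^2=4^{j-1}k^2<5^j=g_j$. The algebra $\cA(1,a_{j+1},b_{j+1})$ lies in
$M_{n_{j+1}}(\C)$ and so is finite-dimensional. By \eqref{eq:rec} and
Lemmas~\ref{lem:Psi}(3) and~\ref{lem:Phi}(2), the triple $T_j$ is
$k_j$-tame. By Lemmas~\ref{lem:Psi}(2) and~\ref{lem:Phi}(2), $T_i$ is
$k_i$-tame whenever $T_{i+1}$ is $k_{i+1}$-tame. Descending from $j$ to
$1$ gives the result.
\end{proof}

We can now prove the theorem of Yang, Hou and Fang.

\begin{theorem}\label{thm:main}
The projections $\mathsf P=a_1$, $\mathsf Q=b_1$ and $\mathsf R=c_1$ of
Example~\ref{ex} generate a $*$-algebra
$\cB=\cA^*(\mathsf P,\mathsf Q,\mathsf R)$ of Hilbert space operators
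that contains the identity and has infinite dimension. For each
$q\geq1$, all elements of $M_q(\cB)$ are algebraic over $\C$, and
$M_q(\cB)$ is an $R^*$-algebra.
\end{theorem}

\begin{proof}
Put $\cB_j=\cA(T_j)$, so that $\cB=\cB_1$. By \eqref{eq:rec} and
Lemma~\ref{lem:Phi}(1), every $\cB_j$ contains $1$.
Lemmas~\ref{lem:Psi}(1) and~\ref{lem:Phi}(1) then give
$\cB_j=M_{n_j}(\cB_{j+1})$. Hence
\begin{equation}\label{eq:matrices}
 M_{n_1}(\C)\otimes\cdots\otimes M_{n_j}(\C)\subseteq\cB
 \qquad(j\geq1),
\end{equation}
and $\cB$ is infinite-dimensional. By Proposition~\ref{prop:tame} and
Lemma~\ref{lem:linear}, every element of $M_q(\cB)$ is algebraic. This is
property (1) of Definition~\ref{def:R}.
\end{proof}

\begin{corollary}\label{cor:simple}
The algebra $\cB$ is simple and is strongly dense in the hyperfinite type
$\mathrm{II}_1$ factor $\cM_1$. Every type $\mathrm{II}_1$ factor contains
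a unital $*$-isomorphic copy of $\cB$.
\end{corollary}

\begin{proof}
Let $\mathcal C\subseteq\cB$ be the union of the matrix algebras in
\eqref{eq:matrices}. It is strongly dense in $\cM_1$, and hence so is
$\cB$. Murray and von Neumann \cite{MvN} proved that every type
$\mathrm{II}_1$ factor contains a unital copy of the hyperfinite one,
which gives the last assertion.

To prove simplicity, let $\tau$ be the trace of $\cM_1$ and put
$F_j=f_1\otimes\cdots\otimes f_j\in\mathcal C$, so that $\tau(F_j)\to0$.
Let $c^{(j)}\in\mathcal C$ be the sum of the first $j$ terms of the series
\eqref{eq:c} for $c_1$. Then $c_1-c^{(j)}=(c_1-c^{(j)})F_j$. Write a
given nonzero $z\in\cB$ as a polynomial in $a_1,b_1,c_1$, and let
$z_j\in\mathcal C$ be the value of the same polynomial at
$a_1,b_1,c^{(j)}$. Replacing the occurrences of $c_1$ one at a time, from
the right, gives
\[
 z-z_j=\sum_{l=1}^s\alpha_{jl}F_j\beta_{jl},\qquad
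 \alpha_{jl}\in\cB,\quad\beta_{jl}\in\mathcal C,
\]
with $s$ independent of $j$. The projection $p_j$ onto the common kernel
of the operators $F_j\beta_{jl}$, $1\leq l\leq s$, lies in $\mathcal C$
and satisfies $\tau(1-p_j)\leq s\tau(F_j)$. Thus
$zp_j=z_jp_j\in\mathcal C$, and $zp_j\to z$ in the trace $2$-norm. For
large $j$, the element $zp_j$ is therefore a nonzero element of one of
the full matrix algebras in \eqref{eq:matrices}. So the ideal generated
by $z$ contains $1$.
\end{proof}

\end{document}
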